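\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large Properly colored cycles in edge-colored complete graphs without monochromatic triangles: a short proof of Li's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cycle in an edge-colored graph is properly colored if no two consecutive edges share a color. R.~Li proved that, apart from two explicit kinds of exceptions, every vertex of an edge-colored $K_n$ without monochromatic triangles lies on properly colored cycles of all lengths from $4$ to $n$. We give a short self-contained proof. It is a single induction on the length and uses no results on digraphs. Its main step exchanges a vertex that cannot be inserted into a cycle with a vertex of that cycle.
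\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. In an {\it edge-colored graph} $G$, every edge $e$ has a color $col(e)\in\mathbb{N}$, and $col(H)$ stands for the set of colors on a subgraph $H$. A cycle is {\it proper at} one of its vertices if its two edges at that vertex differ in color. It is {\it properly colored} ({\it PC}) if it is proper at every vertex, and {\it monochromatic} if it uses only one color. Cycles of lengths $3$, $4$ and $5$ are called {\it triangles}, {\it quadrangles} and {\it pentagons}.

By a result of Barr \cite{Barr}, forbidding monochromatic triangles in an edge-colored complete graph guarantees a PC Hamilton path. For PC Hamilton cycles there are two obstructions. The first is a single graph, and the second comes from a notion of Li, Li and Zhang \cite{LLZ}.

\begin{exam}
The {\it double pentagon} is the complete graph on $\mathbb{Z}_5$ in which the edges $\{i,i+1\}$ have one color and the edges $\{i,i+2\}$ have another. Having only two colors, it contains no PC cycle of odd length.
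\end{exam}

\begin{definition}
A nonempty set $S\subseteq V(G)$ is a {\it degenerate set} of $G$ if some function $f:S\to\mathbb{N}$ satisfies\\
(i) $col(uv)\in\{f(u),f(v)\}$ for all edges $uv$ with $u,v\in S$;\\
(ii) $col(uv)=f(u)$ for all edges $uv$ with $u\in S$ and $v\notin S$.
\end{definition}

A PC cycle entering $S$ from outside would reach each subsequent vertex $u$ by an edge of color $f(u)$, and so could never leave $S$. Hence a degenerate set other than $V(G)$ rules out a PC Hamilton cycle. Li showed that there is no further obstruction, even to a much stronger property.

\begin{theorem}[Li \cite{Li}]\label{thm:main}
If an edge-colored complete graph $G$ of order $n\geq 4$ has no monochromatic triangle, then one of the following is true:\\
$(a)$ for every $\ell$ with $4\leq \ell\leq n$, every vertex lies on a PC cycle of length $\ell$;\\
$(b)$ some set $S\neq V(G)$ is a degenerate set of $G$;\\
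$(c)$ $G$ is a double pentagon.
\end{theorem}

Our purpose is to prove Theorem \ref{thm:main} more simply. Section \ref{sec:analyses} states the induction step and compares the argument with earlier work. The whole proof is in Sections \ref{sec:prelim} and \ref{sec:proof}, and it relies on no outside result.

\section{Additional results and analyses}\label{sec:analyses}
The induction step keeps all vertices of a cycle, except possibly the ends of one prescribed edge.

\begin{theorem}\label{thm:ext}
Let $G$ be an edge-colored $K_n$ with no monochromatic triangle and no degenerate set other than $V(G)$, and suppose that $G$ is not a double pentagon. If $C=v_1v_2\cdots v_\ell v_1$ is a PC cycle with $3\leq\ell<n$, then some PC cycle of length $\ell+1$ contains $v_2,\ldots,v_{\ell-1}$.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one \cite{Li}. It has two branches. If $V(G)$ is a degenerate set, it uses a vertex-pancyclicity lemma for a class of multipartite tournaments, proved with the help of Moon's theorem \cite{Moon}. Otherwise it finds a PC quadrangle through each vertex by a case analysis, and then studies a cycle of length $\ell$ that cannot be lengthened. It determines the period of the colors on this cycle and the colors of its longest and shortest chords. Finally it treats separately $\ell=4$, $\ell=6$, and larger $\ell$ with $\ell/2$ odd or even.

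We keep the plan of lengthening a cycle by one at a time, which goes back to Moon, and make three changes.
\begin{itemize}
\item When a vertex cannot be inserted into the cycle, we exchange it with a vertex of the cycle (Lemma \ref{lem:exchange}). The expelled vertex cannot be inserted either, and this at once leaves only two colors. The argument replaces Claims 2--4 in the proof of \cite[Theorem 5]{Li} and all the cases on $\ell$.
\item The induction may start from a triangle. So we only need a PC cycle of length three {\it or} four through each vertex (Lemma \ref{lem:short}), which is much easier to find than a quadrangle.
\item We never ask whether $V(G)$ is a degenerate set, so the branch on tournaments disappears.
\end{itemize}

Several ingredients are known, and we prove them again for completeness. Lemma \ref{lem:insert} is \cite[Lemma 3]{Li}, and Claim \ref{cl:uniform} follows the opening of the proof of \cite[Theorem 5]{Li}. Vertices that follow a cycle, in equal or opposite directions, were used by Chen, Huang and Yuan \cite{CHY} to prove a vertex-pancyclicity conjecture of Fujita and Magnant \cite{FM} for colorings without monochromatic triangles. Statement $(*)$ below occurs in \cite{Li} and, earlier, in \cite{CHY} (see \cite[Section 2]{CL}). Our free edges are the pairs that violate the dependence property of \cite{FM}. The triangles and quadrangles tested in Lemma \ref{lem:short} were used in a similar way by Li, Broersma and Zhang \cite{LBZ}.

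\section{Preliminaries}\label{sec:prelim}
From now on, $G$ is an edge-colored complete graph of order $n\geq4$ without monochromatic triangles. For a vertex $z$, call an edge $xy$ of $G-z$ {\it $z$-free} if $col(xy)\notin\{col(zx),col(zy)\}$.

\begin{observation}\label{obs}
$(a)$ If $x,y,z$ are distinct and $col(zx)=col(zy)$, then $xy$ is $z$-free.\\
$(b)$ A complete subgraph of $G$ with at least five vertices and at most two colors is a double pentagon.
\end{observation}
\begin{proof}
Part $(a)$ says that $zxyz$ is not monochromatic. In $(b)$, no vertex meets three edges of one color, since their other ends would span a triangle of the other color. So there are exactly five vertices, and each color forms a $2$-regular graph on them, that is, a pentagon.
\end{proof}

Each cycle $C$ is directed in the order in which it is written, and $\bar C$ is its reverse. We write $x^+$ and $x^-$ for the vertices just after and just before $x$ on $C$, and $xCy$ for the path from $x$ to $y$ along $C$. A vertex $z\notin V(C)$ is {\it uniform to} $C$ if all edges from $z$ to $C$ have the same color. It {\it follows} $C$ if $col(zx)=col(xx^+)$ for all $x\in V(C)$.

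\begin{lemma}\label{lem:insert}
Let $C$ be a PC cycle and $z\notin V(C)$. If no PC cycle has vertex set $V(C)\cup\{z\}$, then $z$ is uniform to $C$, follows $C$, or follows $\bar C$.
\end{lemma}
\begin{proof}
If $z$ is not uniform to $C$, insert it between two consecutive vertices to which it is joined in different colors. The new cycle fails to be proper at one of these two vertices. So, after reversing $C$ if necessary, some vertex $x$ has $col(zx)=col(xx^+)$.

For any such $x$, insert $z$ between $x$ and $x^+$. The new cycle is proper at $x$ because $C$ is, and at $z$ because $zxx^+z$ is not monochromatic. Hence it is not proper at $x^+$, that is, $col(zx^+)=col(x^+x^{++})$. Going around $C$, we see that $z$ follows $C$.
\end{proof}

The next lemma contains the exchange argument.

\begin{lemma}\label{lem:exchange}
Let $z$ follow a PC cycle $C$, and let $H=G[V(C)\cup\{z\}]$. If $H$ has a $z$-free edge but no PC Hamilton cycle, then $H$ is a double pentagon.
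\end{lemma}
\begin{proof}
For $v\in V(C)$ put $f(v)=col(zv)=col(vv^+)$; the signs $+$ and $-$ always refer to $C$. Let $xy$ be any $z$-free edge of $H$. It is a chord of $C$, and the Hamilton cycle $zy^-\bar CxyCx^-z$ of $H$ has successive colors
\[
f(y^-),\ldots,f(x),\quad col(xy),\quad f(y),\ldots,f(x^-).
\]
This cycle is proper at every vertex other than $z$, so $f(x^-)=f(y^-)$. In words,
\begin{equation}\tag{$*$}
\text{the edges of $C$ entering the ends of a $z$-free edge of $H$ have the same color.}
\end{equation}

Now leave out the vertex $w=x^-$, and consider
\[
D=zy^-\bar CxyCx^{--}z
\]
(possibly $x^{--}=y$). Its color sequence is the one above without the last term. As $f(x^{--})\neq f(x^-)=f(y^-)$, the cycle $D$ is PC, and Lemma \ref{lem:insert} applies to $D$ and $w$. The vertex $w$ is not uniform to $D$, since $col(wx^{--})\neq col(wx)$. It does not follow $\bar D$, since $col(wz)\neq col(zx^{--})$. Therefore $w$ follows $D$. In particular,
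\begin{equation}\label{eq:chord}
col(xy)=col(wx)\in col(C).
\end{equation}
Moreover, $(*)$ now holds with $D$ and $w$ in place of $C$ and $z$. The edge $zx$ is $w$-free, because $col(wz)=col(wx)$. The edges of $D$ entering its ends are $x^{--}z$ and $x^+x$, so
\begin{equation}\label{eq:period}
f(x^{--})=f(x).
\end{equation}

Since $f(x^-)=f(y^-)$, the edge $x^-y^-$ is again $z$-free. Repeating this, we find that every vertex of $C$ is an end of a $z$-free edge of $H$. Thus (\ref{eq:period}) holds for all $x\in V(C)$, and $C$ has just two colors. Every edge of $H$ has one of them, by (\ref{eq:chord}) if it is $z$-free, and because $z$ follows $C$ otherwise. As $C$ has a chord, $H$ has at least five vertices, and Observation \ref{obs}$(b)$ applies.
\end{proof}

The last lemma starts the induction.

\begin{lemma}\label{lem:short}
If $G$ has no degenerate set other than $V(G)$, then every vertex lies on a PC triangle or a PC quadrangle.
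\end{lemma}
\begin{proof}
Suppose that $z$ lies on neither. Put $f(v)=col(zv)$ for $v\neq z$, and let $A$ be the set of ends of $z$-free edges. Then $A\neq\emptyset$, since otherwise $V(G)\setminus\{z\}$ is a degenerate set. As $z$ lies on no PC triangle, Observation \ref{obs}$(a)$ shows that $xy$ is $z$-free if and only if $f(x)=f(y)$. We assert that
\begin{equation}\label{eq:short}
col(vy)=f(v)\quad\text{whenever $y\in A$, $v\neq z$ and $f(v)\neq f(y)$.}
\end{equation}
Indeed, $vy$ is not $z$-free, so the only alternative is $col(vy)=f(y)$. But then, for a $z$-free edge $xy$, the quadrangle $zxyvz$ has colors $f(y),col(xy),f(y),f(v)$ and is PC.

If two vertices of $A$ had different values of $f$, then (\ref{eq:short}) would give both values to the edge between them. So $f$ has a single value $\alpha$ on $A$, and by Observation \ref{obs}$(a)$ it takes this value nowhere else. Set $f(z)=\alpha$. Then $V(G)\setminus A$ satisfies (i) because it spans no $z$-free edge, and (ii) by (\ref{eq:short}). It is a degenerate set, a contradiction.
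\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[\bf Proof of Theorem \ref{thm:ext}]
Suppose that no PC cycle of length $\ell+1$ contains $v_2,\ldots,v_{\ell-1}$. This assumption is unchanged by the relabeling $v_i\mapsto v_{\ell+1-i}$, so we are free to reverse $C$. Write $c_i=col(v_iv_{i+1})$, with indices modulo $\ell$. By Lemma \ref{lem:insert}, each vertex outside $C$ is uniform to $C$, follows $C$, or follows $\bar C$.

\begin{claim}\label{cl:uniform}
No vertex is uniform to $C$.
\end{claim}
\begin{proof}
Suppose that the set $U$ of such vertices is nonempty. For $y\in U$, let $f(y)$ be the color of the edges from $y$ to $C$. By Observation \ref{obs}$(a)$, $f(y)\notin col(C)$. Consider any edge $yz$ with $y\in U$ and $col(yz)\neq f(y)$. Then $z\notin V(C)$, and we may assume that $z$ lies in $U$ or follows $C$. In either case, the cycles
\[
yv_1\cdots v_{\ell-1}zy\quad\text{and}\quad yv_2\cdots v_\ell zy
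\]
are proper at every vertex other than $z$. Neither is PC, so $col(zv_{\ell-1})=col(yz)=col(zv_\ell)$. As $c_{\ell-1}\neq c_\ell$, the vertex $z$ does not follow $C$. Hence $z\in U$ and $col(yz)=f(z)$. This shows that $U$ is a degenerate set, a contradiction.
\end{proof}

Fix a vertex $z\notin V(C)$. We may assume that it follows $C$. Let $H=G[V(C)\cup\{z\}]$.

\begin{claim}\label{cl:free}
$H$ has a $z$-free edge.
\end{claim}
\begin{proof}
Otherwise $col(v_iv_j)\in\{c_i,c_j\}$ for all $i\neq j$, and $c_1,\ldots,c_\ell$ are distinct by Observation \ref{obs}$(a)$. If all vertices outside $C$ followed $C$, then $f(v_i)=c_i$ would make $V(C)$ a degenerate set. So some vertex $w$ follows $\bar C$. The cycle $wv_1zv_{\ell-1}\bar Cv_2w$ has successive colors
\[
c_\ell,\quad c_1,\quad c_{\ell-1},c_{\ell-2},\ldots,c_1.
\]
It is PC since $\ell\geq3$. It has length $\ell+1$ and contains $v_2,\ldots,v_{\ell-1}$, a contradiction.
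\end{proof}

By Lemma \ref{lem:exchange}, $H$ is a double pentagon, so $\ell=4$. As $G\neq H$, there is a vertex $w\notin V(H)$. It follows $C$ or $\bar C$, so its edges to $C$ have colors in $col(H)$. By Observation \ref{obs}$(b)$, any six vertices span at least three colors, and hence $col(wz)\notin col(H)$.

By the rotational symmetry of $H$, the graph $H-v_1$ contains a PC quadrangle $D$, just as $H-z$ does. Exactly one edge from $w$ to $D$, namely $wz$, has a color outside $col(H)$. Thus $w$ is not uniform to $D$ and follows neither $D$ nor $\bar D$. Lemma \ref{lem:insert} gives a PC pentagon on $\{v_2,v_3,v_4,z,w\}$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Assume that $(b)$ and $(c)$ fail, and let $u$ be any vertex. By Lemma \ref{lem:short}, $u$ lies on a PC cycle of length $3$ or $4$. Apply Theorem \ref{thm:ext} repeatedly, each time labeling the cycle so that $v_2=u$. This gives PC cycles through $u$ of all greater lengths up to $n$, so $(a)$ holds.
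\end{proof}

\end{document}
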